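\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}{Hypothesis}[section]
\newtheorem{remark}{Remark}
\renewcommand\Re{\operatorname{Re}}
\newcommand\tr{\operatorname{tr}}
\newcommand\Dom{\operatorname{Dom}}
\newcommand\V{\mathbb{V}}

\title{Heat-kernel estimates in the semi-elliptic setting: A proof without holomorphic semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
E. Randles and L. Saloff-Coste showed that, under three abstract hypotheses, the heat kernel of a self-adjoint operator comparable to a positive-homogeneous operator obeys an off-diagonal bound governed by the Legendre-Fenchel transform of the symbol. We give a short, self-contained proof of their theorem. The known argument extends the exponentially twisted semigroup to complex time in order to estimate the powers of its generator. We show that no such estimate is needed: the exponential weight can be moved onto a factor which carries no derivatives, and the derivatives are then handled by the spectral theorem. The remaining tools are an energy inequality in real time, Fourier inversion and the Cauchy-Schwarz inequality.
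\end{abstract}

\noindent{\small\bf Mathematics Subject Classification:} Primary 35K08; Secondary 35K25, 35H30\\

\noindent{\small\bf Keywords:} Heat kernel, semi-elliptic operator, exponential weight, Legendre-Fenchel transform.

\section{Introduction}

In \cite{RSC2020}, E. Randles and L. Saloff-Coste obtain off-diagonal bounds for the heat kernels of a class of anisotropic self-adjoint operators. Each operator $H$ in this class is comparable to a constant-coefficient model $\Lambda$, for instance $-\partial_{x_1}^2+\partial_{x_2}^4$. Their main result, Theorem 8.2 of \cite{RSC2020}, states that under three hypotheses the semigroup $T_t=e^{-tH}$ has a kernel satisfying
\begin{equation}\label{eq:Intro}
|K_H(t,x,y)|\leq \frac{C}{t^{\mu}}\exp\left(-ctR^{\#}\left(\frac{x-y}{t}\right)+Mt\right).
\end{equation}
Here $\mu$ is the homogeneous order of $\Lambda$ and $R^{\#}$ is the Legendre-Fenchel transform of its symbol $R$. This extends the theorem of E. B. Davies \cite{Davies1995} on higher-order elliptic operators with measurable coefficients.

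The proof in \cite{RSC2020} follows that of \cite{Davies1995}. For a suitable real function $\psi$, one studies the non-self-adjoint semigroup $e^{\psi}T_te^{-\psi}$. It is estimated along rays in the complex plane, and the theory of holomorphic semigroups converts these estimates into bounds for $e^{\psi}H^{\kappa}T_te^{-\psi}$, where $\kappa>\mu$ is an integer. A Gagliardo-Nirenberg inequality then gives an $L^2\to L^\infty$ bound, and duality and a kernel representation theorem lead to \eqref{eq:Intro}. We know of no other published proof in this generality. In related settings, one can instead integrate twisted resolvents along a contour \cite{AMT1998,CLYZ2020}, exploit Gevrey regularity in time \cite{Hebisch1989,Street2024,Street2026} or, for second-order operators, apply the Phragm\'en-Lindel\"of theorem \cite{CS2008}.

To see why the complex-time theory can be omitted, put $u=T_tf$. The hypotheses control the size of $e^{\psi/2}u$ through the left side of the identity
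\begin{equation*}
\langle e^{\psi/2}H^{\kappa}u,e^{\psi/2}u\rangle=\langle H^{\kappa}u,e^{\psi}u\rangle.
\end{equation*}
If the Cauchy-Schwarz inequality is applied on the left, one must estimate $H^\kappa u$ in a weighted norm, and this is where holomorphy enters. We apply it on the right. There, $H^{\kappa}u$ has no weight and is bounded by the spectral theorem, while $e^{\psi}u$ has no derivative and is bounded by the usual energy inequality. The resulting pointwise estimate involves the product $\|f\|_2\|e^{\psi}f\|_2$, so it is not an $L^2\to L^\infty$ bound for the twisted semigroup. Our second observation is that it suffices nevertheless. When tested on a truncation of the kernel itself, it shows that $K_H(t,x,\cdot)$ is small on one side of a level set of $\psi$ and $K_H(t,\cdot,y)$ is small on the other. The semigroup law then yields \eqref{eq:Intro}.

Several ingredients are borrowed. The energy inequality goes back to M. P. Gaffney \cite{Gaffney1959} and Davies \cite{Davies1987,Davies1995}. The framework, the vector-valued weights and the final optimization come from \cite{RSC2017,RSC2020}. For second-order operators, the pairing of $Hu$ with a weighted copy of $u$ is familiar from gradient estimates, e.g., \cite{CD1999}, and $L^2$ tails of the heat kernel are central to the method of A. Grigor'yan \cite{Grigoryan1997}. What we contribute is the way these are combined in Lemmas \ref{lem:Pointwise} and \ref{lem:Kernel}.

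In the statement printed in \cite{RSC2020}, a single letter denotes both $c$ and $M$. The proof given there changes the value of one of them in its last step and so produces two constants, as in the introduction of that article. We prove this form of the theorem in Sections \ref{sec:Prelim}--\ref{sec:Off}. So that the literal reading is also covered, we show in Section \ref{sec:Equal} that one may take $c=M$. No result of the works cited is used in our proofs.

\section{Preliminaries}\label{sec:Prelim}

Let $\V$ be a real vector space of dimension $d$ and let $\V^*$ be its dual. Lebesgue measures on these spaces are normalized so that the Fourier transform $\hat f(\xi)=\int e^{i\xi(x)}f(x)\,dx$ is unitary. We fix a non-empty open set $\Omega\subseteq\V$ and write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ for the inner product and norm of $L^2(\Omega)$. Functions on $\Omega$ are extended by zero before their Fourier transforms are taken.

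A symmetric constant-coefficient operator $\Lambda$ on $\V$ is \emph{positive-homogeneous} if its symbol $R$, a real polynomial on $\V^*$, is positive away from the origin and satisfies
\begin{equation*}
R(t^E\xi)=tR(\xi)\qquad(t>0,\ \xi\in\V^*)
\end{equation*}
for some diagonalizable endomorphism $E$ of $\V^*$; here $t^E=\exp((\log t)E)$. The \emph{homogeneous order} of $\Lambda$ is $\mu=\tr E$, and the \emph{Legendre-Fenchel transform} of $R$ is
\begin{equation*}
R^{\#}(x)=\sup_{\lambda\in\V^*}\{\lambda(x)-R(\lambda)\}\qquad(x\in\V).
\end{equation*}

Take coordinates in which $E$ is diagonal, with entries $e_1,\dots,e_d$. If the monomial $\xi_j^n$ occurs in the restriction of $R$ to the $j$th axis, then $ne_j=1$. This restriction is therefore a single monomial, and by positivity its degree is a positive even integer $2m_j=1/e_j$. The quotient of $R(\xi)$ by $\sum_j\xi_j^{2m_j}$ is invariant under $t^E$, and it is continuous and positive on the compact set where the denominator equals $1$. Hence
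\begin{equation}\label{eq:Compare}
R(\xi)\asymp\sum_{j=1}^d\xi_j^{2m_j}.
\end{equation}
In particular, there is $C_0\geq1$ for which
\begin{equation}\label{eq:Scalar}
R(s\xi)\leq C_0s^2R(\xi)\qquad(-1\leq s\leq1,\ \xi\in\V^*).
\end{equation}

For an integer $k\geq1$, the form of $\Lambda^k$ with Dirichlet conditions on $\Omega$ is
\begin{equation*}
Q_{\Lambda^k}(v)=\int_{\V^*}R(\xi)^k|\hat v(\xi)|^2\,d\xi.
\end{equation*}
Its domain is the closure of $C_0^\infty(\Omega)$ in the norm $(\|v\|_2^2+Q_{\Lambda^k}(v))^{1/2}$; this is the Sobolev space written $W^{k\mathbf{m},2}_{\mathbf{v},0}(\Omega)$ in \cite{RSC2020}. Throughout, $\kappa$ is the least integer greater than $\mu$.

\begin{lemma}\label{lem:Sobolev}
Every $v\in\Dom(Q_{\Lambda^\kappa})$ has a continuous version, and there is $C>0$ such that
\begin{equation*}
|v(x)|^2\leq Ct^{-\mu}\left(\|v\|_2^2+t^\kappa Q_{\Lambda^\kappa}(v)\right)
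\end{equation*}
for all such $v$, all $x\in\Omega$ and all $t>0$.
\end{lemma}
\begin{proof}
By the Cauchy-Schwarz inequality,
\begin{equation*}
\left(\int_{\V^*}|\hat v|\,d\xi\right)^2\leq\left(\|v\|_2^2+t^\kappa Q_{\Lambda^\kappa}(v)\right)\int_{\V^*}\frac{d\xi}{1+(tR(\xi))^\kappa}.
\end{equation*}
The set $\{R\leq s\}$ is the image of the compact set $\{R\leq1\}$ under $s^E$, so its measure is a constant multiple of $s^\mu$. The last integral is thus a multiple of $\int_0^\infty s^{\mu-1}(1+(ts)^\kappa)^{-1}ds$, which equals $Ct^{-\mu}$ with $C<\infty$ because $0<\mu<\kappa$. Fourier inversion finishes the proof.
\end{proof}

\section{Fundamental hypotheses}\label{sec:Hyp}

In this section, we recall Hypotheses 6.1--6.3 of \cite{RSC2020}. They concern a symmetric sesquilinear form $Q$ on $C_0^\infty(\Omega)$, for which we write $Q(f)=Q(f,f)$.

\begin{hypothesis}\label{hyp:1}
For some symmetric positive-homogeneous operator $\Lambda$ and some $C\geq1$,
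\begin{equation*}
\tfrac12Q_\Lambda(f)\leq Q(f)\leq C\left(Q_\Lambda(f)+\|f\|_2^2\right)\qquad(f\in C_0^\infty(\Omega)).
\end{equation*}
\end{hypothesis}

\noindent Accordingly, $Q$ extends to a closed non-negative form with domain $\Dom(Q_\Lambda)$. We let $H\geq0$ be the associated self-adjoint operator and set $T_t=e^{-tH}$.

Call a smooth map $\phi:\Omega\to\V$ \emph{admissible} if it is bounded together with its derivatives of every order. (In \cite{RSC2020}, $\phi$ is also asked to take values in $\Omega$; we will not need this.) For such a map and $\lambda\in\V^*$, multiplication by $e^{\pm\lambda(\phi)}$ preserves $\Dom(Q)$, by \eqref{eq:Compare} and the Leibniz rule. We may therefore define
\begin{equation*}
Q_{\lambda,\phi}(f)=Q(e^{-\lambda(\phi)}f,e^{\lambda(\phi)}f)\qquad\mbox{and}\qquad H_{\lambda,\phi}=e^{\lambda(\phi)}He^{-\lambda(\phi)},
\end{equation*}
with domains $\Dom(Q)$ and $e^{\lambda(\phi)}\Dom(H)$, respectively.

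\begin{hypothesis}\label{hyp:2}
There are a family $\mathcal{E}$ of admissible maps and a constant $M_0>0$ with the following properties.
\begin{enumerate}
\item[(i)] Given $x,y\in\Omega$, some $\phi\in\mathcal{E}$ satisfies $\phi(x)-\phi(y)=x-y$.
\item[(ii)] Whenever $\phi\in\mathcal{E}$, $\lambda\in\V^*$ and $f\in\Dom(Q)$,
\begin{equation*}
|Q_{\lambda,\phi}(f)-Q(f)|\leq\tfrac14\left(Q(f)+M_0(1+R(\lambda))\|f\|_2^2\right).
\end{equation*}
\end{enumerate}
\end{hypothesis}

\begin{hypothesis}\label{hyp:3}
There is $C>0$ such that, whenever $\phi\in\mathcal{E}$, $\lambda\in\V^*$ and $v\in\Dom(H_{\lambda,\phi}^\kappa)$, we have $v\in\Dom(Q_{\Lambda^\kappa})$ and
\begin{equation*}
Q_{\Lambda^\kappa}(v)\leq C\left(|\langle H_{\lambda,\phi}^\kappa v,v\rangle|+(1+R(\lambda))^\kappa\|v\|_2^2\right).
\end{equation*}
\end{hypothesis}

\noindent All three hypotheses are in force from now on. Given $\lambda\in\V^*$ and $\phi\in\mathcal{E}$, we abbreviate
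\begin{equation*}
\psi=\lambda(\phi),\qquad\rho=1+R(\lambda),\qquad N(t,\psi)=\|e^{\psi}T_te^{-\psi}\|_{2\to2}.
\end{equation*}
The function $\psi$ is real and bounded, and taking adjoints shows that $N(t,-\psi)=N(t,\psi)$. Constants denoted by $C$ may vary, but they never depend on $t$, $x$, $y$, $f$, $\lambda$ or $\phi$.

\section{The $L^2$ theory}

The only weighted $L^2$ estimate needed for \eqref{eq:Intro} is the standard one.

\begin{lemma}\label{lem:Energy}
For all $t\geq0$, $\lambda\in\V^*$ and $\phi\in\mathcal{E}$, we have $N(t,\psi)\leq e^{M_0\rho t/4}$.
\end{lemma}
\begin{proof}
Let $f\in L^2(\Omega)$ and $u_t=T_tf$. Since $Q\geq0$, Hypothesis \ref{hyp:2} gives
\begin{equation}\label{eq:Lower}
\Re Q_{\lambda,\phi}(g)\geq-\tfrac14M_0\rho\|g\|_2^2\qquad(g\in\Dom(Q)).
\end{equation}
For $t>0$, we have $u_t\in\Dom(H)$ and so
\begin{equation*}
\frac{d}{dt}\|e^\psi u_t\|_2^2=-2\Re\langle Hu_t,e^{2\psi}u_t\rangle=-2\Re Q_{\lambda,\phi}(e^\psi u_t)\leq\tfrac12M_0\rho\|e^\psi u_t\|_2^2.
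\end{equation*}
Integrating, we obtain $\|e^\psi T_tf\|_2\leq e^{M_0\rho t/4}\|e^\psi f\|_2$.
\end{proof}

\section{Off-diagonal estimates}\label{sec:Off}

In this section, we construct $K_H$ and prove \eqref{eq:Intro}. The first lemma takes the place of the complex-time theory.

\begin{lemma}\label{lem:Pointwise}
For $f\in L^2(\Omega)$ and $t>0$, the function $T_tf$ has a continuous version, and
\begin{equation}\label{eq:Pointwise}
e^{\psi(x)}|T_tf(x)|^2\leq Ct^{-\mu}(1+t\rho)^\kappa\,\|f\|_2\,\|e^\psi T_tf\|_2
\end{equation}
for all $x\in\Omega$, $\lambda\in\V^*$ and $\phi\in\mathcal{E}$.
\end{lemma}
\begin{proof}
Put $u=T_tf$ and $v=e^{\psi/2}u$. By the spectral theorem, $u\in\Dom(H^\kappa)$ and
\begin{equation}\label{eq:Spectral}
\|u\|_2\leq\|f\|_2,\qquad t^\kappa\|H^\kappa u\|_2\leq\kappa^\kappa\|f\|_2.
\end{equation}
Thus $v\in\Dom(H_{\lambda/2,\phi}^\kappa)$ with $H_{\lambda/2,\phi}^\kappa v=e^{\psi/2}H^\kappa u$. Moving the whole weight to the second factor, we have
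\begin{equation*}
\langle H_{\lambda/2,\phi}^\kappa v,v\rangle=\langle H^\kappa u,e^\psi u\rangle\qquad\mbox{and}\qquad\|v\|_2^2=\langle u,e^\psi u\rangle.
\end{equation*}
We apply Hypothesis \ref{hyp:3} at $\lambda/2$, noting that $1+R(\lambda/2)\leq C_0\rho$ by \eqref{eq:Scalar}. In view of Lemma \ref{lem:Sobolev}, $v$ has a continuous version, hence so does $u$, and
\begin{equation*}
e^{\psi(x)}|u(x)|^2=|v(x)|^2\leq Ct^{-\mu}\left(t^\kappa|\langle H^\kappa u,e^\psi u\rangle|+(1+t\rho)^\kappa\langle u,e^\psi u\rangle\right).
\end{equation*}
The Cauchy-Schwarz inequality and \eqref{eq:Spectral} now give \eqref{eq:Pointwise}.
\end{proof}

\noindent Henceforth, $T_tf$ means the continuous version.

\begin{lemma}\label{lem:Kernel}
There is a function $K_H:(0,\infty)\times\Omega\times\Omega\to\mathbb{C}$, continuous in each space variable, such that
\begin{equation*}
T_tf(x)=\int_\Omega K_H(t,x,y)f(y)\,dy
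\end{equation*}
for all $f\in L^2(\Omega)$, $t>0$ and $x\in\Omega$. It satisfies
\begin{equation}\label{eq:Kernel}
|K_H(2t,x,y)|\leq Ct^{-\mu}(1+t\rho)^\kappa N(t,\psi)^{1/2}e^{-(\psi(x)-\psi(y))/4}
\end{equation}
for all $t>0$, $x,y\in\Omega$, $\lambda\in\V^*$ and $\phi\in\mathcal{E}$.
\end{lemma}
\begin{proof}
Fix $t$, $\lambda$ and $\phi$. Write $N=N(t,\psi)$ and $B=Ct^{-\mu}(1+t\rho)^\kappa$. By \eqref{eq:Scalar}, we can choose $C$ so that \eqref{eq:Pointwise} holds with this one prefactor $B$ for each of the parameters $\lambda$, $-\lambda$ and $0$.

The parameter $0$ gives $|T_tf(x)|^2\leq B\|f\|_2^2$. For each $x\in\Omega$, there is consequently a unique $k_x\in L^2(\Omega)$ with
\begin{equation*}
T_tf(x)=\langle f,k_x\rangle\quad(f\in L^2(\Omega)),\qquad\|k_x\|_2^2\leq B.
\end{equation*}
Define $K_H(2t,x,y)=\langle k_y,k_x\rangle$. This equals both $T_tk_y(x)$ and $\overline{T_tk_x(y)}$, so it is continuous in each variable, and
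\begin{equation*}
T_{2t}f(x)=\langle T_tf,k_x\rangle=\langle f,T_tk_x\rangle=\int_\Omega K_H(2t,x,y)f(y)\,dy.
\end{equation*}

Now fix $x$ and $y$, let $a=(\psi(x)+\psi(y))/2$ and $\delta=\psi(x)-\psi(y)$, and consider $f=\mathbf{1}_{\{\psi\leq a\}}k_x$. For this function,
\begin{equation*}
T_tf(x)=\|f\|_2^2\qquad\mbox{and}\qquad\|e^\psi T_tf\|_2\leq N\|e^\psi f\|_2\leq Ne^a\|f\|_2.
\end{equation*}
Hence \eqref{eq:Pointwise} gives $e^{\psi(x)}\|f\|_2^4\leq BNe^a\|f\|_2^2$. This is the first of the two inequalities
\begin{equation*}
\int_{\{\psi\leq a\}}|k_x|^2\leq BNe^{-\delta/2},\qquad\int_{\{\psi\geq a\}}|k_y|^2\leq BNe^{-\delta/2}.
\end{equation*}
The second follows in the same way, with $(-\psi,-a,y)$ in place of $(\psi,a,x)$. Using the Cauchy-Schwarz inequality on each of these two sets, we conclude that
\begin{equation*}
|K_H(2t,x,y)|\leq\int_{\{\psi\leq a\}}|k_x||k_y|+\int_{\{\psi\geq a\}}|k_x||k_y|\leq2BN^{1/2}e^{-\delta/4}.\qedhere
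\end{equation*}
\end{proof}

\begin{theorem}\label{thm:Main}
Assume Hypotheses \ref{hyp:1}, \ref{hyp:2} and \ref{hyp:3}. Then $e^{-tH}$ has an integral kernel $K_H$, and there are positive constants $C$, $c$ and $M$ such that
\begin{equation}\label{eq:Main}
|K_H(t,x,y)|\leq\frac{C}{t^{\mu}}\exp\left(-ctR^{\#}\left(\frac{x-y}{t}\right)+Mt\right)
\end{equation}
for every $t>0$ and every $x,y\in\Omega$. Moreover, one may take $c=M$.
\end{theorem}
\begin{proof}
Given $x$ and $y$, choose $\phi\in\mathcal{E}$ with $\phi(x)-\phi(y)=x-y$, so that $\psi(x)-\psi(y)=\lambda(x-y)$ for every $\lambda$. Put $M=\kappa+M_0$. Lemmas \ref{lem:Energy} and \ref{lem:Kernel}, together with $(1+t\rho)^\kappa\leq e^{\kappa t\rho}$, give
\begin{equation*}
|K_H(t,x,y)|\leq Ct^{-\mu}\exp\left(-\tfrac14\lambda(x-y)+MtR(\lambda)+Mt\right)
\end{equation*}
for all $\lambda\in\V^*$. Let $c=1/(16C_0M)$ and replace $\lambda$ by $4c\lambda$. Since $4c\leq1$, \eqref{eq:Scalar} shows that $MR(4c\lambda)\leq cR(\lambda)$, and so
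\begin{equation*}
|K_H(t,x,y)|\leq Ct^{-\mu}\exp\left(-ct\left\{\lambda\left(\frac{x-y}{t}\right)-R(\lambda)\right\}+Mt\right).
\end{equation*}
Taking the infimum over $\lambda$ proves \eqref{eq:Main}. The last assertion is proved in the next section.
\end{proof}

\begin{remark}
Part (ii) of Hypothesis \ref{hyp:2} was used only through the one-sided bound \eqref{eq:Lower}; we never needed to control the imaginary part of $Q_{\lambda,\phi}$. On the other hand, the argument gives up a fixed fraction of the weight. This is harmless for \eqref{eq:Main}, but it means that we do not recover sharp exponential constants such as those of G. Barbatis and E. B. Davies \cite{BD1996}.
\end{remark}

\section{Equal constants}\label{sec:Equal}

To arrange that $c=M$, we show that the growth rate in Lemma \ref{lem:Energy} is of second order in a small weight. W. Hebisch and L. Saloff-Coste \cite{HSC1993} use an estimate of this kind for symmetric Markov chains. Time remains real, but here we use Cauchy's inequalities in the weight parameter. Set $L=e^{C_0M_0/4}$.

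\begin{lemma}\label{lem:Small}
For $0<\epsilon\leq1/2$, $t>0$, $\lambda\in\V^*$ and $\phi\in\mathcal{E}$,
\begin{equation*}
N(t,\epsilon\psi)\leq L\exp(3L^2\epsilon^2\rho t).
\end{equation*}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:Energy} and \eqref{eq:Scalar}, $N(r,s\psi)\leq L$ whenever $0\leq r\leq1/\rho$ and $-1\leq s\leq1$. Put $T=T_{1/\rho}$. The operator-valued function $S(z)=e^{z\psi}Te^{-z\psi}$ is entire because $\psi$ is bounded. Since multiplication by $e^{is\psi}$ is unitary for real $s$, we have $\|S(z)\|_{2\to2}\leq L$ for $|z|\leq1$, and so each Taylor coefficient of $S$ has norm at most $L$. Thus, with $A=\psi T-T\psi$,
\begin{equation*}
\|A\|_{2\to2}\leq L\qquad\mbox{and}\qquad\|S(\epsilon)-T-\epsilon A\|_{2\to2}\leq2L\epsilon^2.
\end{equation*}
As $A$ is skew-adjoint, $\Re\langle Af,f\rangle=0$ for every $f\in L^2(\Omega)$. Therefore
\begin{align*}
\|Tf+\epsilon Af\|_2^2&=\|Tf\|_2^2+2\epsilon\Re\langle Af,Tf-f\rangle+\epsilon^2\|Af\|_2^2\\
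&\leq\|Tf\|_2^2+\|Tf-f\|_2^2+2\epsilon^2\|Af\|_2^2\\
&\leq(1+2L^2\epsilon^2)\|f\|_2^2,
\end{align*}
where the last step holds because $0\leq T\leq1$ and so $T^2+(1-T)^2\leq1$. It follows that $\|S(\epsilon)\|_{2\to2}\leq1+3L^2\epsilon^2$. Finally, write $t=n/\rho+r$ with $n\geq0$ an integer and $0\leq r<1/\rho$. The semigroup law gives $N(t,\epsilon\psi)\leq L(1+3L^2\epsilon^2)^n$, and $n\leq\rho t$.
\end{proof}

\begin{proof}[Proof of the last assertion of Theorem \ref{thm:Main}]
Let $\epsilon=1/(4L^2)$ and choose $\phi$ as before. We apply \eqref{eq:Kernel} at time $t/2$ and parameter $\epsilon\lambda$. By \eqref{eq:Scalar} and Lemma \ref{lem:Small},
\begin{equation*}
|K_H(t,x,y)|\leq Ct^{-\mu}(1+t\rho)^\kappa\exp\left(\tfrac34L^2\epsilon^2\rho t-\tfrac14\epsilon\lambda(x-y)\right).
\end{equation*}
Since $(1+t\rho)^\kappa\leq C\exp(L^2\epsilon^2\rho t/4)$ and $L^2\epsilon^2=\epsilon/4$, this yields
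\begin{equation*}
|K_H(t,x,y)|\leq Ct^{-\mu}\exp\left(-\frac{\epsilon t}{4}\left\{\lambda\left(\frac{x-y}{t}\right)-R(\lambda)\right\}+\frac{\epsilon t}{4}\right).
\end{equation*}
Taking the infimum over $\lambda$, we obtain \eqref{eq:Main} with $c=M=\epsilon/4$.
\end{proof}

\end{document}
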